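\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, mathtools, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inn}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ob}{Ob}

\title[Compact group $G$-kernels on a free group factor]
{A short construction of compact group $G$-kernels on a free group factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~46L40; Secondary~46L54, 20J06}

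\begin{document}

\begin{abstract}
We give a short proof of Nishihara's theorem that every measurable 3-cocycle of a
compact group $G$ is the obstruction of a $G$-kernel on a full $\II_1$ factor.
The kernel is defined by one formula on a Fock space, the cocycle identity is used
once, and the factor is always $L(\mathbb{F}_\infty)$.
\end{abstract}

\maketitle

\section*{Introduction}

A $G$-kernel on a factor $M$ describes a symmetry of $M$ by a locally compact
group $G$ in which the group law holds only up to inner automorphisms.
Its basic invariant is the lifting obstruction, a class in the measurable
cohomology group $\mathrm{H}^3(G;\mathbb{T})$ (see Sutherland \cite{Su80}).
The realization problem asks which classes occur, and on which factors.

On the AFD $\II_1$ factor all classes occur, by Jones \cite{Jo79} for discrete
groups and by Wassermann \cite{Wa06} for compact groups; see also Pickrell
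\cite{Pi04}.
Bischoff and Karmakar \cite{BK24, BK26} have treated tori and simply-connected
compact Lie groups on the AFD $\III_1$ factor.
On full $\II_1$ factors, the problem has been solved by Marrakchi \cite{Ma25} for
compact connected abelian groups and by Nishihara \cite[Theorem A]{Ni26} for all
compact groups, with an application to string groups.
We reprove Nishihara's theorem in the following form.

\begin{mainthm}\label{mainA}
For every second-countable compact group $G$ and every measurable 3-cocycle
$c\colon G^3\to\mathbb{T}$, the full $\II_1$ factor $L(\mathbb{F}_\infty)$ carries
a faithful $G$-kernel $\kappa$ with $\Ob(\kappa)=[c]$.
\end{mainthm}

The proof in \cite{Ni26}, which extends Wassermann's, first writes $c$ as the
coboundary of the $L^\infty(G)$-valued 2-cochain $u_{g,h}=c(\cdot,g,h)$.
It then solves a second cohomological equation, by exhibiting a 1-cochain $v$ with
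coboundary $u\otimes u^\ast$.
Each $v_g$ is extended to a 1-cocycle for a Bernoulli action of a free group, and
this gives an automorphism of the crossed product.
Fullness comes from a result of Vaes and Verraedt \cite{VV15} on Bernoulli crossed
products.

We keep the first step and need none of the others.
The idea is to adjoin to $L^\infty(G)$ free variables $b_k$ indexed by $k\in G$,
and to let $g$ act on them by
\[b_k\longmapsto u_{g,k}\,b_{gk}\,u_{g,k}^\ast.\]
Conjugation does not see the scalar $c$, so there is no second equation to solve.
When $G$ is not finite, we make sense of the variables $b_k$ by integrating them
against test functions on a Fock space.
Fullness is then the classical fullness of a free group factor.

The ingredients have the following sources.
The cochain $u$, and the observation that $c$ cancels in $u\otimes u^\ast$, are
taken from Wassermann's construction as reported in \cite[Section 2.1]{Ni26}.
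The rule above imitates the regular representation of a cocycle crossed product.
The Fock space is that of Voiculescu's free Gaussian functor \cite{VDN92}, in
Shlyakhtenko's operator-valued form \cite{Sh99}.
Free constructions have served to realize obstructions of discrete groups since
Eilenberg and MacLane \cite{EM47}, and to realize rigid tensor categories in
\cite{BHP12, GY19}.

Section 1 fixes the conventions and recalls the Fock space model of
$L(\mathbb{F}_\infty)$.
It is standard, and we include a direct proof of fullness for the reader's
convenience.
Theorem \ref{mainA} is proved in Section 2.

\section{Preliminaries}

\subsection{Notations}

Compact groups are second-countable and carry their Haar probability measure.
For a $\II_1$ factor $(M,\tau)$ with separable predual, we give $\U(M)$ the
$\|\cdot\|_2$-topology and $\Aut(M)$ the $u$-topology, which is the topology of
pointwise $\|\cdot\|_2$-convergence.
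The factor $M$ is \emph{full} if $\Int(M)$ is closed in $\Aut(M)$.
By \cite[Section 3]{Co74}, this holds if and only if $\|z_m-\tau(z_m)\|_2\to0$ for
every bounded sequence $(z_m)_m$ in $M$ such that $\|[z_m,w]\|_2\to0$ for all
$w\in M$.

\begin{defn}[$G$-kernel]\label{defn:kernel}
Suppose that Borel maps $\alpha\colon G\to\Aut(M)$, $u\colon G^2\to\U(M)$ and
$c\colon G^3\to\mathbb{T}$ satisfy
\[\alpha_g\circ\alpha_h=\Ad(u_{g,h})\circ\alpha_{gh},\qquad
\alpha_g(u_{h,k})u_{g,hk}=c(g,h,k)u_{g,h}u_{gh,k}\]
for all $g,h,k\in G$.
The homomorphism $\kappa\colon G\to\Out(M)$ induced by $\alpha$ is called a
\emph{$G$-kernel}, and $\Ob(\kappa)=[c]$ is its \emph{obstruction}.
It is \emph{faithful} if $\alpha_g$ is outer for every $g\neq e$.
\end{defn}

In Moore's cohomology, Borel cochains and cochains modulo null sets define the same
groups (\cite[Theorem 5]{Mo76}).
We therefore represent each class by a Borel function for which the cocycle
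identity holds everywhere.

\subsection{The free group factor}

Let $X$ be an atomless standard probability space, and put
\[A=L^\infty(X),\qquad \cH=\bigoplus_{n\ge0}\cH_n,\qquad
\cH_n=L^2(X^{2n+1}),\qquad \Omega=1\in\cH_0.\]
We regard a point $(x_0,k_1,x_1,\ldots,k_n,x_n)\in X^{2n+1}$ as a path with
vertices $x_i$ and edge labels $k_i$.
Let $J$ be the anti-unitary involution of $\cH$ that reverses paths and takes
complex conjugates.
An element $a\in A$ acts on $\cH$ as multiplication by $a(x_0)$, so that
$Ja^\ast J$ is multiplication by $a(x_n)$ on $\cH_n$.
For $f\in L^\infty(X^3)\subset\cH_1$, the operator $\ell(f)$ adds an edge at the
beginning of a path:
\[(\ell(f)\xi)(x_0,k_1,x_1,\ldots,x_n)=f(x_0,k_1,x_1)\,\xi(x_1,k_2,\ldots,x_n)
\qquad(\xi\in\cH_{n-1}).\]
Its norm is at most $\|f\|_\infty$.
We set
\[s(f)=\ell(f)+\ell(Jf)^\ast,\qquad
M=\bigl(A\cup\{s(f):f\in L^\infty(X^3)\}\bigr)''.\]
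For $a,b\in A$, the definitions give
\begin{equation}\label{eq:bimodule}
a\,s(f)\,b=s(afb),\quad\text{where }(afb)(x,k,y)=a(x)f(x,k,y)b(y).
\end{equation}

Identify $X$ with $[0,1]$, and let $(e_i)_{i\ge1}$ be the Walsh functions.
They form a real orthonormal basis of $L^2(X)$ whose span is weak*-dense in
$L^\infty(X)$.
Put $\ell_i=\ell(1\otimes e_i\otimes1)$ and $s_i=\ell_i+\ell_i^\ast$.
Since $s$ is linear and weak*-continuous, \eqref{eq:bimodule} shows that $M$ is
generated by $A$ and the $s_i$.

This is the usual model of $A\ast L(\mathbb{F}_\infty)\cong L(\mathbb{F}_\infty)$.
Indeed, splitting $L^2(X)=\mathbb{C}1\oplus1^\perp$ at each vertex identifies $\cH$
with the free product of $L^2(X)$ and the full Fock space over $L^2(X)$.
The algebra $A$ acts through the first, and the $s_i$ are the standard free
semicircular generators of $L(\mathbb{F}_\infty)$ on the second
(\cite[Sections 1.5 and 2.6]{VDN92}).
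The next proposition is thus well known.
Its proof below does not use this identification; the argument for fullness is the
easy direction of Connes' criterion \cite[Theorem 2.1]{Co76}.

\begin{prop}[cf.\ \cite{VDN92, Sh99}]\label{prop:full}
The algebra $M$ is a full $\II_1$ factor with trace
$\tau=\inn{\,\cdot\,\Omega,\Omega}$, and $JMJ\subset M'$.
\end{prop}
\begin{proof}
Put $r_i=J\ell_iJ$, which adds an edge at the end of a path, and
$t_i=Js_iJ=r_i+r_i^\ast$.
Let $P$ be the projection onto $\mathbb{C}\Omega$.
Then
\[\ell_i^\ast\ell_j=\delta_{ij},\qquad[\ell_i,r_j]=0,\qquad
[\ell_i^\ast,r_j]=\delta_{ij}P.\]
For the last relation, note that $\ell_i^\ast$ integrates out $(x_0,k_1)$ against
$e_i(k_1)$, so it commutes with $r_j$ on $\cH_n$ for $n\ge1$.
For $\xi\in\cH_0$ we have $\ell_i^\ast\xi=0$ and
$\ell_i^\ast r_j\xi=\delta_{ij}P\xi$.
It follows that $[\ell_i^\ast,t_j]=\delta_{ij}P=-[\ell_i,t_j]$, and so
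$[s_i,t_j]=0$.
Since $A$ commutes with $JAJ$ and with every $r_j$, we obtain $JMJ\subset M'$.

The vector $a_0s_{i_1}a_1\cdots s_{i_n}a_n\Omega$ equals
$a_0\otimes e_{i_1}\otimes a_1\otimes\cdots\otimes e_{i_n}\otimes a_n$ modulo
$\bigoplus_{m<n}\cH_m$.
Hence $\Omega$ is cyclic for $M$ and for $JMJ$, and $\tau$ is faithful.
If $z=z^\ast\in A$ or $z=s_i$, then $z\Omega=JzJ\Omega$, and so
$\tau(wz)=\inn{w\Omega,JzJ\Omega}=\tau(zw)$ for all $w\in M$.
Thus $\tau$ is a trace.

Finally, $T=\sum_{i\le N}\ell_it_i$ satisfies $T^\ast T=\sum_{i\le N}t_i^2\le4N$
and $T+T^\ast=\sum_{i\le N}(s_it_i-P)$.
Therefore $\|P-N^{-1}\sum_{i\le N}s_it_i\|\le4/\sqrt{N}$, and for $z\in M$,
\[\|z-\tau(z)\|_2=\|[z,P]\Omega\|
\le2\max_{i\le N}\|[z,s_i]\|_2+\frac{8\|z\|}{\sqrt{N}}.\]
As $N$ is arbitrary, the center and all bounded central sequences of $M$ are
trivial.
Since $M\supset A$ is infinite-dimensional, it is a full $\II_1$ factor.
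\end{proof}

\section{\texorpdfstring{$G$}{G}-kernels}

\subsection{Obstruction realization}

Fix a compact group $G$ and a Borel 3-cocycle $c$.
For $a\in L^\infty(G)$ and $g,h,x\in G$, put $\rho_g(a)(x)=a(xg)$ and
$u_{g,h}(x)=c(x,g,h)$.
The cocycle identity at $(x,g,h,k)$ reads
\begin{equation}\label{eq:cocycle}
u_{h,k}(xg)\,u_{g,hk}(x)=c(g,h,k)\,u_{g,h}(x)\,u_{gh,k}(x).
\end{equation}
Formula \eqref{eq:U} below applies the rule
$b_k\mapsto u_{g,k}b_{gk}u_{g,k}^\ast$ to each edge of a path.

\begin{proof}[Proof of Theorem \ref{mainA}]
We may assume that $G$ is infinite, so that its Haar measure is atomless: for
finite $G$, pull $c$ back to $G\times\mathbb{T}$ and restrict the resulting maps
$\alpha$ and $u$ to $G$.
Let $M\supset A=L^\infty(G)$ be the factor of Proposition \ref{prop:full} for
$X=G$.

Step 1: The automorphisms.
For $g\in G$, define $U_g$ on each $\cH_n$ by
\begin{equation}\label{eq:U}
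(U_g\xi)(x_0,gk_1,x_1,\ldots,gk_n,x_n)
=\Biggl(\prod_{i=1}^n\frac{u_{g,k_i}(x_{i-1})}{u_{g,k_i}(x_i)}\Biggr)
\xi(x_0g,k_1,x_1g,\ldots,k_n,x_ng).
\end{equation}
This is a measure-preserving change of variables times a function of modulus one.
Hence $U_g$ is a unitary, and it maps $L^\infty(G^3)\subset\cH_1$ onto itself.
It fixes $\Omega$.
It commutes with $J$, because reversing an edge conjugates the corresponding
factor in the product.
Since there is one factor for each edge, we also have $U_ga=\rho_g(a)U_g$ and
$U_g\ell(f)=\ell(U_gf)U_g$.
Thus $\alpha_g=\Ad(U_g)$ is an automorphism of $M$ with
\[\alpha_g(a)=\rho_g(a),\qquad\alpha_g(s(f))=s(U_gf).\]
By Fubini's theorem, the maps $g\mapsto\alpha_g(z)\Omega=U_gz\Omega$ (for $z\in M$)
and $(g,h)\mapsto u_{g,h}\Omega$ into the separable space $\cH$ are weakly Borel,
hence Borel.
So $\alpha$ and $u$ are Borel.

Step 2: The obstruction.
Divide \eqref{eq:cocycle} at $x$ by \eqref{eq:cocycle} at $y$.
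The scalar $c(g,h,k)$ cancels, and for $f\in L^\infty(G^3)$ we get
\begin{align*}
(U_gU_hf)(x,ghk,y)
&=\frac{u_{g,hk}(x)\,u_{h,k}(xg)}{u_{g,hk}(y)\,u_{h,k}(yg)}\,f(xgh,k,ygh)\\
&=\frac{u_{g,h}(x)\,u_{gh,k}(x)}{u_{g,h}(y)\,u_{gh,k}(y)}\,f(xgh,k,ygh)
=\frac{u_{g,h}(x)}{u_{g,h}(y)}\,(U_{gh}f)(x,ghk,y).
\end{align*}
By \eqref{eq:bimodule}, the automorphisms $\alpha_g\circ\alpha_h$ and
$\Ad(u_{g,h})\circ\alpha_{gh}$ agree on every $s(f)$.
They agree on the abelian algebra $A$ as well, so they are equal.
Thus $\alpha$ induces a $G$-kernel $\kappa$, and \eqref{eq:cocycle} says precisely
that $\Ob(\kappa)=[c]$.

Step 3: Faithfulness.
Suppose that $\alpha_g=\Ad(w)$ with $w\in\U(M)$, and take an injective Borel
function $a\colon G\to[0,1]$.
Then $\rho_g(a)w\Omega=wa\Omega=JaJw\Omega$.
In other words, the component of $w\Omega$ in $\cH_n$ is annihilated by
$a(x_0g)-a(x_n)$, so it is supported on the set $\{x_n=x_0g\}$.
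If $g\neq e$, this set is empty for $n=0$ and null for $n\ge1$.
Since $w\Omega\neq0$, we conclude that $g=e$.
\end{proof}

\begin{rem}
Suppose that $g\mapsto c(\cdot,g,\cdot)\in L^2(G\times G)$ is continuous on an open
set $V\subset G$.
Then the product in \eqref{eq:U} is continuous in measure as a function of
$g\in V$, and hence $g\mapsto U_g$ and $\alpha$ are continuous on $V$.
This is the counterpart of the criterion for continuous local sections in
\cite[Remark 2.3]{Ni26}.
\end{rem}

\begin{thebibliography}{VDN92}

\bibitem[BK24]{BK24} M. Bischoff, P. Karmakar, \textit{Anomalies for conformal nets
associated with lattices and $T$-kernels}, preprint, \texttt{arXiv:2406.09667}
(2024).

\bibitem[BK26]{BK26} M. Bischoff, P. Karmakar, \textit{Anomalies for compact simple
Lie groups via $G$-kernels for loop group nets}, preprint,
\texttt{arXiv:2610.23321} (2026).

\bibitem[BHP12]{BHP12} A. Brothier, M. Hartglass, D. Penneys, \textit{Rigid
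C*-tensor categories of bimodules over interpolated free group factors},
J. Math. Phys. \textbf{53} (2012), 123525.

\bibitem[Co74]{Co74} A. Connes, \textit{Almost periodic states and factors of type
$\III_1$}, J. Funct. Anal. \textbf{16} (1974), 415--445.

\bibitem[Co76]{Co76} A. Connes, \textit{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[EM47]{EM47} S. Eilenberg, S. MacLane, \textit{Cohomology theory in
abstract groups}. II, Ann. of Math. (2) \textbf{48} (1947), 326--341.

\bibitem[GY19]{GY19} L. Giorgetti, W. Yuan, \textit{Realization of rigid C*-tensor
categories via Tomita bimodules}, J. Operator Theory \textbf{81} (2019), 433--479.

\bibitem[Jo79]{Jo79} V. F. R. Jones, \textit{An invariant for group actions},
Alg\`ebres d'op\'erateurs, Lecture Notes in Math. \textbf{725} (1979), 237--253.

\bibitem[Ma25]{Ma25} A. Marrakchi, \textit{Almost almost periodic type $\III_1$
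factors and their 3-cohomology obstructions}, preprint,
\texttt{arXiv:2502.01516} (2025).

\bibitem[Mo76]{Mo76} C. C. Moore, \textit{Group extensions and cohomology for
locally compact groups}. III, Trans. Amer. Math. Soc. \textbf{221} (1976), 1--33.

\bibitem[Ni26]{Ni26} T. Nishihara, \textit{Compact group Rohlin actions and
$G$-kernels on von Neumann algebras}, preprint, \texttt{arXiv:2601.22941} (2026).

\bibitem[Pi04]{Pi04} D. Pickrell, \textit{$H^4(BK,\mathbb{Z})$ and operator
algebras}, J. Lie Theory \textbf{14} (2004), 199--213.

\bibitem[Sh99]{Sh99} D. Shlyakhtenko, \textit{$A$-valued semicircular systems},
J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem[Su80]{Su80} C. E. Sutherland, \textit{Cohomology and extensions of von
Neumann algebras}. II, Publ. RIMS \textbf{16} (1980), 135--174.

\bibitem[VV15]{VV15} S. Vaes, P. Verraedt, \textit{Classification of type $\III$
Bernoulli crossed products}, Adv. Math. \textbf{281} (2015), 296--332.

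\bibitem[VDN92]{VDN92} D. V. Voiculescu, K. J. Dykema, A. Nica, \textit{Free Random
Variables}, CRM Monograph Series \textbf{1}, Amer. Math. Soc., 1992.

\bibitem[Wa06]{Wa06} A. Wassermann, \textit{Operator algebras and elliptic
cohomology}, handwritten manuscript (2006), as reported in \cite{Ni26}.

\end{thebibliography}
\end{document}
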